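\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\et}{\textnormal{\'et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\charac}{char}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
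\newtheorem{notation}[equation]{Notation}
\newtheorem{question}[equation]{Question}
\newtheorem{rmk}[equation]{Remark}

\title{Algebraization of \'Etale Coverings and Artin--Grothendieck Vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gabber and Zavyalov that the spectrum of a $d$-dimensional affinoid algebra over an algebraically closed non-archimedean field has \'etale cohomological dimension at most $d$. We first show, by Weierstrass division and Newton's method, that in suitable coordinates an \'etale covering of the spectrum of a Tate algebra is refined by the pullback of an \'etale covering of a relative projective line. The vanishing theorem then follows from \v{C}ech cohomology and proper base change. The argument is the same for all torsion sheaves and in all characteristics.
\end{abstract}

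\maketitle
\tableofcontents

\section{Introduction}

\subsection{Partial algebraization of coverings}

Weierstrass division trades a power series for a polynomial in its last variable. This underlies the induction in M.~Artin's approximation theorem \cite{Art69}. Together with Elkik's theorem \cite[Th.~5]{Elkik}, it allows one to algebraize suitable complete local rings in one variable; see \cite[\S4]{GO}. Gabber and Zavyalov \cite[Th.~1.4]{GZ} proved such a result for formal models of geometrically reduced affinoid spaces, and used it to bound \'etale cohomology by induction on the dimension.

A single cohomology class, however, is given by a cocycle on a single covering. So one may ask for a different kind of algebraization:

\begin{question}
Can an \'etale covering of the spectrum of a Tate algebra be algebraized in one variable, up to refinement?
\end{question}

It can, by an elementary argument. Moreover, there is so much freedom in the choice of an algebraization that one obtains a covering of the whole \emph{projective} line:

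\begin{thm}[Algebraization of coverings; Theorem~\ref{thm:coverings}]\label{thm:intro-coverings}
Let $T$ be a Tate algebra in $d\geq 1$ variables over a non-archimedean field $K$, and let $U\to \Spec T$ be an \'etale covering. One can choose coordinates $T=K\langle X_1,\dots,X_d\rangle$ such that $U$ is refined by the pullback of an \'etale covering of $\PP^1_{K\langle X_1,\dots,X_{d-1}\rangle}$ along the morphism
\[
X_d\colon \Spec T\to \PP^1_{K\langle X_1,\dots,X_{d-1}\rangle}.
\]
\end{thm}

There are related statements in the literature. Extending finite coverings of a disc to branched coverings of the projective line is a familiar step in rigid patching, see \cite{Garuti}. For the \emph{analytic} \'etale topology, coverings of a quasi-compact open subspace extend up to refinement by \cite[Cor.~1.4.30]{AGV}. For our application, it is essential that the covering in Theorem~\ref{thm:intro-coverings} is a covering of schemes.

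\subsection{Artin--Grothendieck vanishing}

An affine variety of dimension $d$ over a separably closed field has \'etale cohomological dimension at most $d$ \cite[Exp.~XIV, Cor.~3.2]{SGA4}. The purpose of this paper is to deduce from Theorem~\ref{thm:intro-coverings} the affinoid counterpart of this fact, which is \cite[Th.~1.7 and Th.~3.1]{GZ}:

\begin{thm}[Gabber--Zavyalov; Theorem~\ref{thm:main}]\label{thm:intro-main}
If $A$ is an affinoid algebra over an algebraically closed non-archimedean field $C$, then
\[
\rH^i(\Spec A,\F)=0
\]
for every torsion \'etale sheaf $\F$ on $\Spec A$ and every $i>\dim A$.
\end{thm}

The history of this result is as follows:
\begin{enumerate}
\item For torsion prime to the residue characteristic, Berkovich \cite[Th.~6.1]{Ber} obtained the rigid-analytic version under algebraizability hypotheses. Hansen \cite[Th.~1.3 and 1.4]{Han} obtained it for data defined over a discretely valued field, when the characteristic is $0$ or the sheaf is constant;
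\item Bhatt and Mathew \cite[\S7]{BM} used the arc-topology to settle the case of torsion prime to the residue characteristic, and to prove vanishing for $i>\dim A+1$ in general;
\item Gabber and Zavyalov \cite{GZ} proved the full statement.
\end{enumerate}

The proof in \cite{GZ} is the only one we know of in the literature. It first reduces to constant coefficients. It then algebraizes a formal model, using a generically \'etale Noether normalization, a non-noetherian form of Elkik's theorem, and formal gluing. Cohomology is transported to the algebraization by the Fujiwara--Gabber comparison theorem, and is bounded there by Gabber's finiteness and affine Lefschetz theorems for quasi-excellent schemes \cite[Exp.~XIII and XV]{ILO}. Torsion of order $\charac C$ is treated separately.

None of these steps is needed below. Besides generalities, we use three facts about \'etale cohomology: the cohomological dimension of $\A^1$ and $\PP^1$ over a separably closed field, proper base change, and Artin's theorem that \v{C}ech cohomology computes the \'etale cohomology of an affine scheme.

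The argument runs as follows. We may take $A$ to be a Tate algebra in $d$ variables. Theorem~\ref{thm:intro-coverings} implies that any given class on $\Spec A$ comes from a class on $\PP^1_S$, where $S$ is the spectrum of a Tate algebra in $d-1$ variables. The coordinates are chosen \emph{after} the class. By induction, a class of degree $>d$ on $\PP^1_S$ vanishes on $\A^1_S$, and hence on $\Spec A$.

The plan of making one variable algebraic, with the ramification confined to the zero locus of a Weierstrass polynomial, is taken from \cite{GZ}. A similar projection is used in Nori's proof of the classical vanishing theorem over the complex numbers \cite{Nori}. Extending a class to a relative projective line in order to kill it is a device known from Gabber's effacement theorem, see \cite{CTHK}.

As in \cite{GZ}, Theorem~\ref{thm:intro-main} yields a vanishing theorem on $\Spa(A,A^\circ)$, which we record as Corollary~\ref{cor:rigid}. We neither use nor reprove the other results of \cite{GZ}, namely the algebraization theorems for complete algebras and the vanishing in top degree for non-algebraic sheaves.

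\subsection{Conventions}

Non-archimedean fields are complete with respect to a non-trivial absolute value. Affinoid algebras are quotients of Tate algebras. We use the following facts from \cite[\S2.2 and Prop.~3.1/3]{Bosch}: the ring $K\langle X_1,\dots,X_d\rangle$ is a noetherian normal domain of dimension $d$, and every $K$-affinoid algebra of dimension $d$ is finite over it.

Sheaves and cohomology are taken in the \'etale topology. An \emph{\'etale covering} is a surjective \'etale morphism, not necessarily finite. For a scheme $Z$, we write $\cd Z\leq n$ if $\rH^i(Z,\F)=0$ for all torsion sheaves $\F$ and all $i>n$. The derivative of a polynomial $P$ in the variable $Y$ is denoted by $P'$.

\section{Partial algebraization of coverings}

In this section, $K$ is an arbitrary non-archimedean field, $\cO_K$ is its valuation ring, $k$ is its residue field, and $\varpi\in K$ satisfies $0<|\varpi|<1$. We let $T$ be a Tate algebra over $K$ in $d\geq 1$ variables, we let $T^\circ$ be its subring of elements of Gauss norm $\leq 1$, and we put $D\coloneqq\Spec T$. Our aim is Theorem~\ref{thm:coverings}.

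\subsection{Weierstrass division}

We begin with the consequences of the Weierstrass theorems that we need.

\begin{notation}\label{notation}
A \emph{coordinate system} is a tuple $X_1,\dots,X_d\in T^\circ$ that identifies $T^\circ$ with $\cO_K\langle X_1,\dots,X_d\rangle$. Given a coordinate system, we put
\[
S\coloneqq\Spec K\langle X_1,\dots,X_{d-1}\rangle,\qquad
R\coloneqq\cO_K\langle X_1,\dots,X_{d-1}\rangle[X_d],\qquad
R_K\coloneqq R[1/\varpi].
\]
The inclusion $R_K\subset T$ defines a morphism
\[
\rho\colon D\to \Spec R_K=\A^1_S\hookrightarrow\PP^1_S.
\]
\end{notation}

\begin{defn}
A non-zero element $\delta\in T^\circ$ is \emph{distinguished} for a coordinate system if $\delta=c\delta_0$, where $c\in\cO_K$, $\delta_0\in T^\circ$, and the image of $\delta_0$ in $k[X_1,\dots,X_d]$ is monic in $X_d$.
\end{defn}

Every non-zero element of $T^\circ$ is distinguished for some coordinate system \cite[Lem.~2.2/7]{Bosch}.

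\begin{lemma}[cf.~{\cite[\S2.1]{GZ}}]\label{lemma:weierstrass}
Let $\delta\in T^\circ$ be distinguished. After multiplying $\delta$ by a unit of $T^\circ$, we have
\[
\delta\in R,\qquad R_K/\delta R_K\xrightarrow{\ \sim\ }T/\delta T,\qquad T^\circ=R+\varpi\delta^2T^\circ.
\]
\end{lemma}
\begin{proof}
Weierstrass preparation \cite[Cor.~2.2/9]{Bosch} gives $\delta_0=uf$ with $u\in T^\times$ and $f\in R$ monic in $X_d$. The Gauss norm is multiplicative, so $u$ is a unit of $T^\circ$. Thus we may assume that $\delta=cf$.

By Weierstrass division \cite[Th.~2.2/8]{Bosch}, the map $R/FR\to T^\circ/FT^\circ$ is bijective for every monic $F\in R$. Taking $F=f$ and inverting $\varpi$ gives the second assertion. For the third, take $F=f^2$ and use that $R$ is dense in $T^\circ$:
\[
T^\circ=R+f^2T^\circ=R+f^2(R+\varpi c^2T^\circ)=R+\varpi\delta^2T^\circ.\qedhere
\]
\end{proof}

\subsection{Standard \'etale algebras and Newton's method}

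We next describe a covering of $D$ by finitely many monic polynomials, and then show that these polynomials can be perturbed.

\begin{lemma}\label{lemma:standard}
Let $U\to D$ be an \'etale covering. There are a non-zero element $\delta\in T^\circ$ and finitely many pairs $P_a,g_a\in T^\circ[Y]$, with $P_a$ monic of positive degree, such that
\begin{enumerate}
\item the $D$-schemes $U_a\coloneqq\Spec\big(T[Y]/(P_a)\big)\big[\frac{1}{g_aP_a'}\big]$ are isomorphic to open subschemes of $U$, and their images cover $D$;
\item $\delta$ lies in the ideal $(P_a,\,g_aP_a')$ of $T^\circ[Y]$ for every $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the local structure of \'etale morphisms \cite[Tag 00UE]{Stacks}, $U$ is covered by non-empty open subschemes $\Spec E$ with $E=(T[Y]/(P))[1/g]$, where $P,g\in T[Y]$, $P$ is monic, and $P'$ is a unit in $E$. Their images in $D$ are open, so finitely many of these images cover $D$. It suffices to treat one such $E$, since we can multiply the resulting elements $\delta$.

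Put $L\coloneqq\Frac T=\Frac T^\circ$. As $T$ is normal, the monic factors of $P$ in $L[Y]$ lie in $T[Y]$. Write $P=P_1P_2$, where $P_2$ is the product, with multiplicities, of the monic irreducible factors of $P$ that divide $g$ in $L[Y]$. Being monic, these factors divide $g$ in $T[Y]$, so $P_2$ is a unit in $T[Y][1/g]$. Hence $E=(T[Y]/(P_1))[1/g]$, and the equality $P'=P_1'P_2$ in $E$ shows that $P_1'$ is a unit in $E$.

We may therefore replace $P$ by $P_1$, which has positive degree since $E\neq0$. Now $E\otimes_TL=L[Y]/(P)$, so $P$ and $gP'$ are coprime in $L[Y]$. Replacing $P$ by $\varpi^{N\deg P}P(\varpi^{-N}Y)$ and $g$ by $\varpi^Mg(\varpi^{-N}Y)$, with $M\gg N\gg0$, we arrange that $P,g\in T^\circ[Y]$. Clearing denominators in a B\'ezout identity for $P$ and $gP'$ produces $\delta$.
\end{proof}

The following is a standard form of Newton's lemma, as in Tougeron's implicit function theorem; compare \cite[\S5]{Art69}.

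\begin{lemma}\label{lemma:newton}
Let $P,Q\in T^\circ[Y]$ be monic, and let $\delta\in T^\circ$ lie in the ideal $(P,P')$ of $T^\circ[Y]$. Put $B\coloneqq T^\circ[Y]/(Q)$, and let $y\in B$ be the class of $Y$. If $Q\equiv P \bmod \varpi\delta^2$, then $P$ has a root in $y+\delta B$.
\end{lemma}
\begin{proof}
The ring $B$ is finite free over $T^\circ$, hence $\varpi$-adically complete. Write $P(y)=\varpi\delta^2e$ and $\delta=\alpha P(y)+\beta P'(y)$ with $e,\alpha,\beta\in B$. Then $(1-\varpi\delta\alpha e)\delta=\beta P'(y)$. The first factor is a unit, so $\delta=wP'(y)$ for some $w\in B$. Taylor expansion gives a polynomial $H$ with coefficients in $B$ such that
\[
P(y+\delta wz)=\delta^2\big(\varpi e+z+z^2H(z)\big)\qquad\text{for all }z\in B.
\]
The map $z\mapsto-\varpi e-z^2H(z)$ is a $\varpi$-adic contraction of $\varpi B$. If $z$ is its fixed point, then $y+\delta wz$ is a root of $P$.
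\end{proof}

\subsection{Extension to the projective line}

We now approximate the polynomials $P_a$ by polynomials over $R$. No single approximation has to be \'etale everywhere, since we may use a different one near each point.

\begin{thm}[Algebraization of coverings]\label{thm:coverings}
For every \'etale covering $U\to D$, there are a coordinate system, an \'etale covering $V\to\PP^1_S$, and a $D$-morphism
\[
V_D\coloneqq V\times_{\PP^1_S,\,\rho}D\to U.
\]
\end{thm}
\begin{proof}
Take $\delta$ and $(P_a,g_a)$ as in Lemma~\ref{lemma:standard}, and choose a coordinate system for which $\delta$ is distinguished. Call an \'etale morphism $V\to\PP^1_S$ \emph{good} if there is a $D$-morphism $V_D\to U$. A disjoint union of good morphisms is good. So it suffices to show that every point of $\PP^1_S$ lies in the image of a good morphism. Multiplying $\delta$ by a unit of $T^\circ$ does not affect Lemma~\ref{lemma:standard}, so we may assume that the conclusions of Lemma~\ref{lemma:weierstrass} hold.

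\smallskip
\emph{Step 1. A supply of good morphisms.} Fix an index $a$, and write $P=P_a$, $g=g_a$, and $n=\deg P$. By Lemma~\ref{lemma:weierstrass}, there are $Q,h\in R[Y]$, with $Q$ monic of degree $n$, such that
\begin{equation}\label{eqn:approximation}
Q\equiv P\quad\text{and}\quad h\equiv g\pmod{\varpi\delta^2T^\circ[Y]}.
\end{equation}
For any such pair, let
\[
V(Q,h)\subset\Spec R_K[Y]/(Q)
\]
be the open subscheme where at least one of $\delta Q'$ and $hQ'$ is invertible. It is \'etale over $\A^1_S$, because $Q'$ is invertible on it. We claim that it is good.

The root provided by Lemma~\ref{lemma:newton} defines a $D$-morphism
\[
\varphi\colon\Spec T[Y]/(Q)\to\Spec T[Y]/(P).
\]
Modulo $\delta$, the source and the target coincide and $\varphi$ is the identity. Let $v$ be a point of the open subscheme $V(Q,h)_D$ of the source. If $\delta(v)\neq0$, then $gP'$ does not vanish at $\varphi(v)$, because $\delta\in(P,gP')$. If $\delta(v)=0$, then
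\[
(gP')(\varphi(v))=(gP')(v)=(hQ')(v)\neq0.
\]
Thus $\varphi$ maps $V(Q,h)_D$ into $U_a\subset U$, which proves the claim.

\smallskip
\emph{Step 2. Points $x\in\A^1_S$ with $\delta(x)=0$.} Since $R_K/\delta R_K=T/\delta T$, we may regard $x$ as a point of $D$, with the same residue field. Choose $a$ such that $x$ lies in the image of $U_a$, and choose $Q,h$ as in Step~1. By \eqref{eqn:approximation}, the fibers of $V(Q,h)$ and of $U_a$ over $x$ agree. So $x$ lies in the image of $V(Q,h)$.

\smallskip
\emph{Step 3. Points $x\in\A^1_S$ with $\delta(x)\neq0$.} Take any $a$, and any $Q,h$ as in Step~1. For $s=(s_0,\dots,s_{n-1})\in\cO_K^n$, the polynomial
\[
Q_s\coloneqq Q+\varpi\delta^2\big(s_0+s_1Y+\dots+s_{n-1}Y^{n-1}\big)\in R[Y]
\]
is monic of degree $n$ and still satisfies \eqref{eqn:approximation}. The element $\varpi\delta^2$ is non-zero in the residue field $\kappa(x)$. So, if $s$ is allowed to range over $\kappa(x)^n$, the same formula gives every monic polynomial of degree $n$ over $\kappa(x)$. Hence the discriminant of $Q_s$ at $x$ is a non-zero polynomial in $s_0,\dots,s_{n-1}$ over $\kappa(x)$. As $\cO_K$ is an infinite subset of $\kappa(x)$, this polynomial is non-zero at some $s\in\cO_K^n$. For this $s$, the fiber of $V(Q_s,h)$ over $x$ is all of $\Spec\kappa(x)[Y]/(Q_s)$, which is non-empty because $n>0$.

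\smallskip
\emph{Step 4. Points at infinity.} Put $\widetilde X_d\coloneqq X_d/(1-\varpi X_d)\in T^\circ$, so that $X_d=\widetilde X_d/(1+\varpi\widetilde X_d)$. Then $X_1,\dots,X_{d-1},\widetilde X_d$ is again a coordinate system, and $\delta$ is distinguished for it because $\widetilde X_d\equiv X_d\bmod\varpi$. The same formula defines an affine coordinate on the complement $W\subset\PP^1_S$ of the section $X_d=\varpi^{-1}$. The morphism $\rho$ factors through $W$, and under the identification $W\simeq\A^1_S$ it becomes the morphism $D\to\A^1_S$ attached to the new coordinate system. Steps 1--3, applied in the new coordinates, show that every point of $W$ lies in the image of a good morphism. Since $W$ contains the section $X_d=\infty$, the proof is complete.
\end{proof}

\section{Artin--Grothendieck vanishing for affinoid algebras}

From now on, $C$ denotes an algebraically closed non-archimedean field. This section is devoted to the proof of the main result:

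\begin{thm}[Gabber--Zavyalov]\label{thm:main}
Every $C$-affinoid algebra $A$ satisfies $\cd(\Spec A)\leq\dim A$.
\end{thm}

\subsection{Cohomological preliminaries}

We freely use the following generalities on noetherian schemes. Cohomology commutes with filtered colimits of sheaves, finite morphisms have no higher direct images, and stalks of higher direct images are computed over strict henselizations \cite[Tags 03Q5, 03QP, 03Q9]{Stacks}. In particular, all direct images $\rR^bf_*$ of a torsion sheaf are torsion. In addition, we need three classical theorems.

\begin{enumerate}
\item[(A)] (Artin, \cite[\S4]{Art71}; see also \cite[Th.~III.2.17]{Milne}.) Let $\F$ be an abelian sheaf on a noetherian affine scheme $Z$. Every class in $\rH^i(Z,\F)$ comes from the \v{C}ech cohomology group $\check{\rH}^i(U/Z,\F)$ of some \'etale covering $U\to Z$.
\item[(B)] (\cite[Tag 03SB]{Stacks}.) If $\Omega$ is a separably closed field, then $\cd\A^1_\Omega\leq1$ and $\cd\PP^1_\Omega\leq2$.
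\item[(C)] (Proper base change, \cite[Exp.~XII, \S5]{SGA4}.) For a proper morphism $p$ and a torsion sheaf $\G$ on its source, the stalk of $\rR^bp_*\G$ at a geometric point is the $b$-th cohomology of $\G$ on the geometric fiber.
\end{enumerate}

None of these statements restricts the order of the torsion.

\begin{lemma}\label{lemma:restriction}
Let $S$ be an integral noetherian scheme, and let $d\geq1$. Assume that $\cd S\leq d-1$, and that $\cd Z\leq d-2$ for every closed subscheme $Z\subsetneq S$. Then the restriction map
\[
\rH^i(\PP^1_S,\G)\to\rH^i(\A^1_S,\G)
\]
is zero for every torsion sheaf $\G$ on $\PP^1_S$ and every $i>d$.
\end{lemma}
\begin{proof}
Let $p\colon\PP^1_S\to S$ and $q\colon\A^1_S\to S$ be the projections, and write $\G$ also for its restriction to $\A^1_S$. By (B) and (C), the complex $\rR p_*\G$ is concentrated in degrees $\leq2$. So the restriction morphism factors as
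\[
\rR p_*\G\to\tau^{\leq2}\rR q_*\G\to\rR q_*\G,
\]
and it suffices to show that $\rH^i(S,\tau^{\leq2}\rR q_*\G)=0$. By the hypercohomology spectral sequence, it is enough to check that
\[
\rH^{i-b}(S,\rR^bq_*\G)=0\qquad\text{for }b=0,1,2.
\]
For $b\leq1$, this holds because $i-b>d-1$.

It remains to treat $\cH\coloneqq\rR^2q_*\G$. The strict henselization of $S$ at its generic point is a separably closed field $\Omega$. So the generic stalk of $\cH$ is $\rH^2(\A^1_\Omega,\G)$, which vanishes by (B). Consider a section of $\cH$ over a quasi-compact \'etale $S$-scheme. The image of its support in $S$ is constructible and misses the generic point, so it is not dense. Thus $\cH$ is the filtered union of its subsheaves $\cH_Z$ of sections supported over $Z$, where $Z$ runs through the proper closed subsets of $S$. Each $\cH_Z$ is the direct image of a torsion sheaf on $Z$, and $i-2>d-2$. Therefore
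\[
\rH^{i-2}(S,\cH)=\varinjlim_Z\rH^{i-2}(S,\cH_Z)=0.\qedhere
\]
\end{proof}

\subsection{The induction}

We now combine Theorem~\ref{thm:coverings} with Lemma~\ref{lemma:restriction}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $A\neq0$, and we use induction on $d=\dim A$. The algebra $A$ is finite over a Tate algebra $T$ in $d$ variables. Pushing sheaves forward along this finite morphism reduces us to the case $A=T$. If $d=0$, then $T=C$ and there is nothing to prove.

Let $d\geq1$, let $\F$ be a torsion sheaf on $D=\Spec T$, and let $\xi\in\rH^i(D,\F)$ with $i>d$. By (A), the class $\xi$ comes from $\check{\rH}^i(U/D,\F)$ for some \'etale covering $U\to D$. Choose a coordinate system and a covering $V\to\PP^1_S$ as in Theorem~\ref{thm:coverings}. Since $V_D$ refines $U$, the class $\xi$ also comes from $\check{\rH}^i(V_D/D,\F)$.

Consider the torsion sheaf $\G\coloneqq\rho_*\F$ on $\PP^1_S$. By the definition of $\rho_*$, the \v{C}ech complex of $\G$ for the covering $V$ \emph{is} the \v{C}ech complex of $\F$ for the covering $V_D$. The map from \v{C}ech cohomology to sheaf cohomology is functorial, so we get a commutative diagram
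\[
\begin{tikzcd}
\check{\rH}^i(V/\PP^1_S,\G)\arrow[rr,equal]\arrow[d] & & \check{\rH}^i(V_D/D,\F)\arrow[d]\\
\rH^i(\PP^1_S,\G)\arrow[r,"r"] & \rH^i(\A^1_S,\G)\arrow[r] & \rH^i(D,\F).
\end{tikzcd}
\]
Here the bottom row is induced by $D\to\A^1_S\subset\PP^1_S$ and by the counit $\rho^*\G\to\F$. Hence $\xi$ lies in the image of the composite of the bottom row.

The scheme $S$ is the spectrum of an affinoid domain of dimension $d-1$. Its proper closed subschemes are empty or are spectra of affinoid algebras of dimension $\leq d-2$. By the induction hypothesis, Lemma~\ref{lemma:restriction} applies to $S$. Thus $r=0$, and so $\xi=0$.
\end{proof}

\begin{rmk}
The assumption that $C$ is algebraically closed enters only for $d=0$. Let $K$ be any non-archimedean field, and let $\ell$ be a prime with $e\coloneqq\cd_\ell K<\infty$. The proof of Lemma~\ref{lemma:restriction} applies verbatim to $\ell$-primary torsion sheaves. Using it with $d+e$ in place of $d$, the same induction gives $\cd_\ell(\Spec A)\leq\dim A+e$ for every $K$-affinoid algebra $A$.
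\end{rmk}

\section{Rigid-analytic Artin--Grothendieck vanishing}

For completeness, we recall from \cite[\S4.1]{GZ} how Theorem~\ref{thm:main} passes to adic spaces. Let $A$ be a $C$-affinoid algebra, and let $\mu\colon\Spa(A,A^\circ)_\et\to(\Spec A)_\et$ be the natural morphism of topoi. A sheaf on $\Spa(A,A^\circ)$ is called \emph{algebraic} if it is isomorphic to $\mu^*\G$ for a torsion sheaf $\G$ on $\Spec A$.

\begin{cor}[{\cite[Th.~1.10]{GZ}}]\label{cor:rigid}
If $\F$ is an algebraic sheaf, then $\rH^i(\Spa(A,A^\circ),\F)=0$ for $i>\dim A$. For every $n\geq1$, this applies to lisse sheaves of $\Z/n\Z$-modules and, when $\charac C=0$, to Zariski-constructible sheaves of $\Z/n\Z$-modules in the sense of \cite{Han}.
\end{cor}
\begin{proof}
The affinoid comparison theorem \cite[Th.~1.9]{Han} states that $\rH^i(\Spec A,\G)\to\rH^i(\Spa(A,A^\circ),\mu^*\G)$ is bijective for every torsion sheaf $\G$ and every $i$. So the first assertion follows from Theorem~\ref{thm:main}. Lisse sheaves are algebraic, because finite \'etale coverings of $\Spec A$ and of $\Spa(A,A^\circ)$ both correspond to finite \'etale $A$-algebras. In characteristic $0$, Zariski-constructible sheaves are algebraic by \cite[Th.~1.7]{Han}.
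\end{proof}

\begin{thebibliography}{CTHK97}

\bibitem[Art69]{Art69} M.~Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem[Art71]{Art71} M.~Artin, \emph{On the joins of Hensel rings}, Adv. Math. \textbf{7} (1971), 282--296.

\bibitem[AGV22]{AGV} J.~Ayoub, M.~Gallauer, and A.~Vezzani, \emph{The six-functor formalism for rigid analytic motives}, Forum Math. Sigma \textbf{10} (2022); arXiv:2010.15004.

\bibitem[Ber96]{Ber} V.~Berkovich, \emph{Vanishing cycles for formal schemes. II}, Invent. Math. \textbf{125} (1996), 367--390.

\bibitem[BM21]{BM} B.~Bhatt and A.~Mathew, \emph{The arc-topology}, Duke Math. J. \textbf{170} (2021), 1899--1988.

\bibitem[Bos14]{Bosch} S.~Bosch, \emph{Lectures on formal and rigid geometry}, Lecture Notes in Math. 2105, Springer, 2014.

\bibitem[CTHK97]{CTHK} J.-L.~Colliot-Th\'el\`ene, R.~Hoobler, and B.~Kahn, \emph{The Bloch--Ogus--Gabber theorem}, in Algebraic $K$-theory (Toronto, 1996), Fields Inst. Commun. 16, Amer. Math. Soc., 1997, 31--94.

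\bibitem[Elk73]{Elkik} R.~Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 553--603.

\bibitem[GO08]{GO} O.~Gabber and F.~Orgogozo, \emph{Sur la $p$-dimension des corps}, Invent. Math. \textbf{174} (2008), 47--80.

\bibitem[GZ24]{GZ} O.~Gabber and B.~Zavyalov, \emph{Algebraization techniques and rigid-analytic Artin--Grothendieck vanishing}, arXiv:2402.08741.

\bibitem[Gar96]{Garuti} M.~Garuti, \emph{Prolongement de rev\^etements galoisiens en g\'eom\'etrie rigide}, Compositio Math. \textbf{104} (1996), 305--331.

\bibitem[Han20]{Han} D.~Hansen, \emph{Vanishing and comparison theorems in rigid analytic geometry}, Compos. Math. \textbf{156} (2020), 299--324.

\bibitem[ILO14]{ILO} L.~Illusie, Y.~Laszlo, and F.~Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque \textbf{363--364} (2014).

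\bibitem[Mil80]{Milne} J.~S.~Milne, \emph{\'Etale cohomology}, Princeton Math. Series 33, Princeton Univ. Press, 1980.

\bibitem[Nor02]{Nori} M.~Nori, \emph{Constructible sheaves}, in Algebra, arithmetic and geometry (Mumbai, 2000), Tata Inst. Fund. Res. Stud. Math. 16, 2002, 471--491.

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck, and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Lecture Notes in Math. 269, 270, 305, Springer, 1972--1973.

\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
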